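# The Solid-on-Solid Surface Width in the Critical Window: Crossover Formula and Square-Root Cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the width $W$ of the Discrete Gaussian surface near its roughening temperature $T_r$, up to an error that vanishes as $T\to T_r$ and $L\to\infty$ along a geometric sequence of lattice sizes. Taking a recently constructed exact renormalization group as input, we prove a crossover formula for $W^2$ on both sides of $T_r$. At $T_r$ it reads $W^2=\frac{2}{\pi^2}\ln L+\frac1{\pi^2}\ln\ln L+\text{const}+o(1)$. We also prove that the effective temperature has a square-root cusp at $T_r$, where only an infinite slope was known. The amplitude of the cusp fixes the crossover on the smooth side as well.

## 1 Introduction

The roughening of a solid-on-solid surface is a transition of Kosterlitz–Thouless (KT) type [1], and its most direct signature is the width of the surface. We study the Discrete Gaussian (DGSOS) model on an $L\times L$ torus,
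$$Z=\sum_h\exp\Big\{-\frac1{2T}\sum_{\langle q,q'\rangle}(h_q-h_{q'})^2\Big\},\qquad W^2=\frac1{L^2}\sum_q\langle(h_q-h_0)^2\rangle ,\tag{1}$$
with integer heights taken modulo a common shift. KT theory predicts that for $T\ge T_r$ the squared width grows like $(T_{\rm eff}/\pi)\ln L$, with
$$T_{\rm eff}(T_r)=\frac2\pi,\qquad T_{\rm eff}(T)-\frac2\pi\propto(T-T_r)^{1/2}.\tag{2}$$

Near $T_r$ this logarithm sets in very slowly. Evertz, Hasenbusch, Marcu and Pinn [2] proposed a formula for the crossover. They inserted a running temperature $(2+x)/\pi$ into the free-field relation $dW^2/d\ln L=T/\pi$, and let $x$ follow the KT equations $\dot x=-y^2$, $\dot y=-xy$. Their formula has three fit parameters at each temperature, among them the invariant $E=y^2-x^2$, and it described their simulations well. The insertion was heuristic, however, and their data gave $0.60(4)$ for the exponent in (2).

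Later work located $T_r$ precisely [3] and carried the formal flow to higher orders [4]. On the rigorous side, Fröhlich and Spencer had established the rough phase [5]. Lammers proved a logarithmic lower bound throughout that phase [6], and Bauerschmidt, Park and Rodriguez obtained the Gaussian limit at high temperature [7]. Critical logarithmic corrections were proved for the dilute Coulomb gas by Falco [8], and for hierarchical models by Biskup and Huang [9].

The strongest results for (1) are in a 2026 preprint of OpenAI [10]. It proves the Gaussian scaling limit for all $T\ge T_r$, the value $T_{\rm eff}(T_r)=2/\pi$, and an infinite right slope of $T_{\rm eff}$ at $T_r$. Its companions [11, 12] treat spin observables and the correlation length of the XY model. These results do not give the exponent in (2). Nor do they give the formula of [2]: $W^2$ is a sum over about $\ln L$ scales, and every scale must be known with a summable error. We prove both.

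**Theorem.** *There are integers $L_*,\ell\ge2$ and constants $\kappa>0$ and $C_W$ with the following properties.*

*(a) As $T\downarrow T_r$,*
$$T_{\rm eff}(T)-\frac2\pi=\frac1\pi\sqrt{\kappa\,(T-T_r)}\,(1+o(1)).\tag{3}$$

*(b) Put $E=-(\pi T_{\rm eff}-2)^2$ for $T\ge T_r$, and $E=\kappa(T_r-T)$ for $T<T_r$. Let $T\to T_r$ and $L=L_*\ell^N\to\infty$ in any manner such that $\limsup E\ln^2L<\pi^2$. Then*
$$W^2=\frac2{\pi^2}\ln L+\frac1{\pi^2}\ln\frac{\sin(\sqrt E\,\ln L)}{\sqrt E}+C_W+o(1).\tag{4}$$
*In particular, at $T=T_r$,*
$$W^2=\frac2{\pi^2}\ln L+\frac1{\pi^2}\ln\ln L+C_W+o(1).\tag{5}$$

On the rough side the sine is hyperbolic, and $L$ may grow arbitrarily fast.

The proof uses the exact renormalization group (RG) of [10] through four properties, (I1)–(I4) below. They come from recent preprints and are not reproved here, so the theorem stands or falls with them. Section 2 states these properties and solves the flow. Section 3 shows that the flow gives a true running temperature and sums over scales. We then discuss the determination of $T_r$ and conclude.

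## 2 The exact RG flow near the roughening temperature

### 2.1 Results that we use

Let $A$ be the lattice Laplacian, with symbol $\lambda(k)=4-2\cos k_1-2\cos k_2$, and let $A^+$ be its inverse on nonconstant modes. Put $T_*=2/\pi$ and, for $k\neq0$,
$$\tau(k)=\frac{\lambda(k)}{L^2}\Big\langle\Big|\sum_qh_qe^{ikq}\Big|^2\Big\rangle,\qquad\text{so that}\qquad W^2=\frac2{L^2}\sum_{k\ne0}\frac{\tau(k)}{\lambda(k)}.\tag{6}$$
For $T\ge T_r$ and fixed $n\in\mathbb Z^2\setminus\{0\}$, we have $\tau(2\pi n/L)\to T_{\rm eff}$ as $L\to\infty$ [10, Theorem 1.1 and the paragraph after it].

We need two inequalities for lattice Gaussians [13], [10, Sect. 2.1]. If $f$ has zero sum, then $\langle e^{(h,f)}\rangle\le e^{T(f,A^+f)/2}$. If $X,Y$ are linear in the gradients, then $\langle X^2Y^2\rangle\ge\langle X^2\rangle\langle Y^2\rangle+2\langle XY\rangle^2$. Take for $X$ a real Fourier mode, and sum over all bond gradients $Y$. The two inequalities then give
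$$0\le\tau(k)\le T,\qquad \partial_T\tau(k)\ge\tau(k)^2/T^2.\tag{7}$$

The RG acts on a smoothed model. Put $\alpha=\sqrt{8\pi}=2\pi\sqrt{T_*}$. Let $B$ average over cells of a fixed side $s$, and let $e$ be independent standard Gaussians on the cells. Let $\psi$ be the Gaussian field with covariance $A^+$, plus a constant that is uniform modulo $2\pi/\alpha$. Denote by $\rho$ the density of $2\pi Bh+e$ with respect to $\alpha B\psi+e$, both taken modulo common shifts by $2\pi$. The interaction is $F(\psi)=\mathbb E_e\,\rho(\alpha B\psi+e)$.

The scales are $L_j=L_0\ell^j$, and the torus has side $L=DL_N$ with $D$ a fixed large integer. Thus $L_*=DL_0$. There are polynomials $1\ge P_0\ge P_1\ge\dots\ge0$ in $A$, equal to $1$ at $k=0$, with $P_j(k)\le C(L_j|k|)^{-64}$. We write $\mathbb E_j$ for the expectation with covariance $A^+P_j$ and a uniform constant mode.

A polymer at scale $j$ is a set of $L_j$-blocks connected by steps of a fixed length. Two polymers are compatible if their union is not connected, and they are then more than $3L_j$ apart.

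A *state* is a triple $K=(g,z,R)$. Here $R(X;\psi)$ depends only on $\psi$ within distance $L_j$ of the polymer $X$. It is even, invariant under constant shifts by $2\pi/\alpha$, and covariant under the symmetries of the block lattice. The activity $K(X)$ equals $R(X)$, except that for a single block $\Box$ one adds
$$U_\Box=\frac g2\sum_{\Box}(\nabla\psi)^2+\frac z{L_j^2}\sum_{q\in\Box}\cos\alpha\psi_q ,$$
with boundary bonds counted half. The function $\mathcal Z_j(K;\psi)$ is the sum of $\prod_XK(X;\psi)$ over all compatible families of polymers.

The norm of $K$ is the largest of $|g|$, $|z|$ and
$$\|R\|=\sup_{X,\psi}\frac{\mathfrak A^{|X|}}{G_j(X,\psi)}\sum_{n\ge0}\frac{\mathfrak h^n}{n!}\,\|\partial^nR(X;\psi)\| .$$
Directions $f$ of differentiation are measured by the maximum of $|f|$, $L_j|\nabla f|$ and $L_j^2|\nabla^2f|$ near $X$. The large-field regulator $G_j$ is that of [11, Sect. 2.4]; it grows exponentially in the gradient energy near $X$. The construction allows a fixed reserve in $\mathfrak A$ and $\mathfrak h$. We write $\|\cdot\|_*$ for a second norm in which both are strictly larger.

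**(I1) Entry.** For $T$ near $T_r$, the convolution of $F$ with the Gaussian of covariance $A^{-1}(1-P_0)$ is a constant times $\mathcal Z_0(K_0(T))$. The same local formulas define a state on the infinite plane. In $\|\cdot\|_*$, the state $K_0(T)$ is small and is differentiable at $T_r$, uniformly in the volume.

**(I2) RG step.** If $j<N$ and $\zeta$ has covariance $A^{-1}(P_j-P_{j+1})$, then
$$\mathbb E_\zeta\,\mathcal Z_j(K;\psi+\zeta)=e^{(L/L_{j+1})^2\mathcal E_j(K)}\,\mathcal Z_{j+1}(\Phi_j(K);\psi).\tag{8}$$
In either norm, $\Phi_j$ and $\mathcal E_j$ are analytic and bounded on a fixed ball, uniformly in $j$ and the volume. They vanish at $0$, and
$$\Phi_j'(0)(g,z,R)=\big(g+O(\|R\|),\ \mu_jz+O(\|R\|),\ \mathcal C_jR\big),\qquad\|\mathcal C_j\|\le\theta<1.\tag{9}$$
The products $c_j=\prod_{l\ge j}\mu_l$ converge to positive numbers. Trajectories started from the same local formulas have the same $g_j,z_j$ on the torus and on the plane. All Gaussian integrals converge absolutely, and at scale $N$ the regulators have $\mathbb E_N$-integrals bounded uniformly in $N$.

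**(I3) Normal coordinates.** For small $d$ there is a Gaussian trajectory $K_j^d$ with $\mathcal Z_0=e^{d(\psi,A\psi)/2}$. On the plane there are coordinates $\xi=(u,v,V)$ in which $K^d_j=(d,0,0)$. The change of coordinates and its inverse are analytic and bounded uniformly in $j$, with linear part $u=g+O(\|R\|)$, $v=c_jz+O(\|R\|)$, $V=R$. With bounded coefficients $H_j,b_j$, one step reads
$$\begin{aligned}u'&=u-H_jv^2+O(|\xi|\,\|V\|+|\xi|^3),\\ v'&=v-b_juv+O(|\xi|\,\|V\|+|\xi|^3),\\ V'&=\mathcal C_jV+O(|\xi|^2).\end{aligned}\tag{10}$$

**(I4) Critical trajectory.** At $T=T_r$ the plane trajectory stays small in $\|\cdot\|_*$. It tends to zero, but not exponentially fast.

Properties (I2) and (I3) come from [10, Sects. 4 and 8–10], and we use them as restated in [11, Sects. 2.4–2.5]. Properties (I1) and (I4) are the entry construction and the marginal trajectory of [10, Sects. 9–10]. Their wording is ours. It follows the outline in [10, Sect. 1.5] and the parallel statements for the XY model in [12, Sects. 1.2 and 3].

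"Small" means inside a ball on which the nonlinear terms do not spoil the contraction of $R$. After enlarging $\theta<1$, any two trajectories in this ball satisfy
$$\|R_{j+1}-\tilde R_{j+1}\|\le\theta\|R_j-\tilde R_j\|+C\big(\|K_j\|+\|\tilde K_j\|\big)\big(|g_j-\tilde g_j|+|z_j-\tilde z_j|\big).\tag{11}$$
Since $g_j,z_j$ do not depend on the volume, (11) transfers our bounds from the plane to the torus.

Trajectories are always measured in $\|\cdot\|_*$. Constants may depend on $s,L_0,\ell,D$, but not on $T$, $j$ or $N$. Statements that need extra smallness are meant for $j\ge j_0$, with $j_0$ fixed and large.

### 2.2 The structure factor

For a function $f$ on the torus put
$$\Pi(f)=\frac{\mathbb E_j\,\partial_f\partial_{\bar f}\mathcal Z_j(K_j)}{\mathbb E_j\,\mathcal Z_j(K_j)},\qquad \sigma(k)=L^{-2}\,\Pi(e^{ikq}).$$
Differentiation commutes with Gaussian convolution, so $\Pi$ does not depend on $j$.

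Let $\beta(k)$ be the average of $e^{ikq}$ over a cell, and write $k'\equiv k$ for equality modulo $2\pi/s$. Put $M(k)=s^2/\alpha^2+\sum_{k'\equiv k}|\beta(k')|^2/\lambda(k')$.

**Lemma 1.** *For the DGSOS trajectory, $\sigma(k)=0$ if $k\equiv0$. Otherwise*
$$\sigma(k)=\frac{|\beta(k)|^2}{M(k)^2}\sum_{k'\equiv k}\frac{|\beta(k')|^2}{\lambda(k')}\Big(\frac{\tau(k')}{T_*}-1\Big).\tag{12}$$

*Proof.* By (I1) we may compute $\Pi$ from $F$. If $k\equiv0$, then $Be^{ikq}$ is constant, and the uniform constant mode gives $\sigma(k)=0$.

Otherwise let $\chi$ be the plane wave with momentum $k$ on the cell lattice. It is an eigenvector of the covariance of $\eta=\alpha B\psi+e$, with eigenvalue $m=\alpha^2M(k)/s^2$. Two Gaussian integrations by parts give
$$\mathbb E\big[\rho(\eta)\,|(\eta,\chi)|^2\big]-m\,(L/s)^2=m^2\,\mathbb E\,\partial_\chi\partial_{\bar\chi}\rho .$$
The first term is the second moment of $(2\pi Bh+e,\chi)$. By translation invariance the left side therefore equals
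$$4\pi^2L^2s^{-4}\sum_{k'\equiv k}|\beta(k')|^2\,\frac{\tau(k')-T_*}{\lambda(k')}.$$
The chain rule gives $L^2\sigma(k)=\alpha^2|\beta(k)|^2\,\mathbb E\,\partial_\chi\partial_{\bar\chi}\rho$, and (12) follows. ∎

For small $k$ we have $|\beta|^2=1+O(\lambda)$ and $M=1/\lambda+O(1)$. For all $k$, $\sigma$ is bounded by (7). Hence, uniformly in $k$,
$$\sigma(k)=\lambda(k)\big(\tau(k)/T_*-1\big)+O(\lambda(k)^2).\tag{13}$$
For the Gaussian trajectory, completing the square gives
$$\sigma^d(k)=\frac{d\,\lambda(k)}{1-dP_0(k)}=\frac{d}{1-d}\,\lambda(k)+O(\lambda(k)^2).\tag{14}$$

At scale $N$ there are only $D^2$ blocks. So for $k=2\pi n/L$ with $n$ fixed,
$$\sigma(k)/\lambda(k)=\Omega(K_N),\qquad \Omega(0)=0,\qquad \Omega'(0)K=g+O(\|R\|),\tag{15}$$
where $\Omega$ is analytic and bounded on a ball, uniformly in $N$. The coupling $z$ drops out of the linear term because the constant mode is uniform. Likewise $\mathcal E_N(K)=\ln\mathbb E_N\mathcal Z_N(K)$ is analytic and uniformly bounded near $0$.

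### 2.3 Reduction to the KT recursion

The coefficients in (10) are known to converge [10, 11]. We need a bound on their partial sums, which follows by comparison with ordinary perturbation theory.

**Lemma 2.** *With $b=2\ln\ell$ and some $H>0$,*
$$\sum_{j<N}H_j=HN+O(1),\qquad \sum_{j<N}b_j=bN+O(1).$$

*Proof.* Start from $K_0=(d,z,R)$, where $R=\frac12U_\Box^2$ on single blocks, $R=U_\Box U_{\Box'}$ on two-block polymers, and $R=0$ otherwise. Then $\mathcal Z_0=\exp\sum U_\Box$ to second order in $(d,z)$.

By (10) and (11), the Taylor coefficients of $K_N$ up to second order are bounded in $N$, with two exceptions. The $z^2$ coefficient of $g_N$ is $-c_0^2\sum H_j+O(1)$. The $dz$ coefficient of $z_N$ is $-(c_0/c_N)\sum b_j+O(1)$. We evaluate two observables, each at scale $N$ and at scale $0$.

First take $\sigma(k)/\lambda(k)$ at $k=(2\pi/L,0)$. By (15), its $z^2$ coefficient is $-c_0^2\sum H_j+O(1)$. At scale $0$ the same coefficient is
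$$-\frac{\alpha^2}{4L_0^4}\sum_qe^{-\alpha^2\Gamma(q)}\frac{|1-e^{ikq}|^2}{\lambda(k)},\qquad \Gamma(q)=\tfrac12\mathbb E_0(\psi_q-\psi_0)^2 .$$
Since $P_0$ has finite range, the usual Green function asymptotics give $\Gamma(q)=\frac1{2\pi}\ln|q|+\text{const}+O(|q|^{-1}+|q|^2/L^2)$. As $\alpha^2/2\pi=4$, the sum is a positive constant times $\ln L$, plus $O(1)$. This proves the first claim.

Next take $\mathbb E_j[\mathcal Z_j\cos\alpha\bar\psi]/\mathbb E_j\mathcal Z_j$, where $\bar\psi$ is the spatial mean. It depends on $j$ only through a factor from the constant modes of the fields $\zeta$, and that factor is independent of $(d,z)$. Consider the ratio of its $dz$ coefficient to its $z$ coefficient.

At scale $N$ the linear part of the observable is a multiple of $z_N$ plus $O(\|R_N\|)$. The multiple lies between two positive constants, because $\mathbb E_N(\psi_q-\bar\psi)^2$ is bounded. So the ratio is $-\sum b_j+O(1)$. At scale $0$ the term linear in $z$ is proportional to
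$$\exp\Big\{-\frac{\alpha^2}{2L^2}\sum_{k\ne0}\frac{P_0}{\lambda(1-dP_0)}\Big\},$$
so the ratio is $-2\ln L+O(1)$. ∎

Now set
$$x=b\Big(u+v^2\sum_{l<j}(H_l-H)\Big),\qquad y=\sqrt{bH}\;v\Big(1+u\sum_{l<j}(b_l-b)\Big),$$
and write $\xi=(x,y,V)$ from here on. The sums are bounded by Lemma 2, and the quadratic coefficients become independent of $j$. The remainders are analytic and vanish on the Gaussian line $y=0$, $V=0$. Therefore
$$\begin{aligned}x'&=x-y^2+O\big(|\xi|^2|y|+|\xi|\,\|V\|\big),\\ y'&=y-xy+O\big(|\xi|^2|y|+|\xi|\,\|V\|\big),\\ V'&=\mathcal C_jV+O\big(|\xi|(|y|+\|V\|)\big).\end{aligned}\tag{16}$$
The first two remainders have derivatives $O(|\xi|^2+\|V\|)$ in $x$ and $y$. All other first derivatives of the remainders are $O(|\xi|)$. Without the remainders, $x^2-y^2$ is multiplied by $1-y^2$ in each step.

### 2.4 The trajectories

**Lemma 3.** *Fix $0<\mu<1$ and $C_1$. Suppose that $a=x_J>0$ is small enough, $|y_J|\le(1-\mu)a$ and $\|V_J\|\le C_1a^2$. Then $x_j\to x_\infty>0$, where $x_\infty^2=x_J^2-y_J^2+O(a^3)$. Moreover, for $j\ge J$,*
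$$|x_j-x_\infty|+|y_j|+\|V_j\|/a\le Ca\,e^{-ca(j-J)}.$$

*Proof.* Suppose that $\frac12\sqrt\mu\,a\le x\le2a$ and $|y|+\|V\|\le2a$ up to some step. By (16), each of these steps multiplies $|y|+\sqrt a\,\|V\|$ by at most $1-ca$. This bounds $y_j$, and the third line of (16) then bounds $V_j$.

It follows that $x^2-y^2$ changes by $O(a^4e^{-ca(j-J)})$ in step $j$, and by $O(a^3)$ in total. Initially it is at least $\mu a^2$. Since $x$ changes by $O(a^2)$ per step, the assumed inequalities persist. The claims about $x_j$ follow from $x^2=(x^2-y^2)+y^2$. ∎

**Lemma 4.** *At $T_r$ the trajectory $\xi^c$ satisfies*
$$x^c_j=\frac1j+O\Big(\frac{\ln j}{j^2}\Big),\qquad |y_j^c|-x_j^c=O(j^{-2}),\qquad \|V_j^c\|=O(j^{-2}).$$

*Proof.* Put $n_j=|x_j|+|y_j|$. If $\|V_j\|>n_j$ for all large $j$, then (16) gives exponential decay, contrary to (I4). So $\|V_j\|\le n_j$ at some large $j$, and $n_j>0$ for the same reason. From then on $n_{j+1}=n_j(1+O(n_j))$ and $\|V_{j+1}\|\le\theta\|V_j\|+Cn_j^2$. Hence $\|V_j\|=O(n_j^2)$. Since $x_j\to0$, Lemma 3 implies $x_j-|y_j|\le o(n_j)$.

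For the opposite inequality, put $p=|y|-x$ and $a=\bar n_J:=\sup_{j\ge J}n_j$. For $j\ge J$,
$$p'\ge p(1+|y|)-Ca(a|y|+\|V\|).$$
Together with the third line of (16), this shows that $p-\sqrt a\,\|V\|$ cannot decrease once it exceeds $Ca^{3/2}$. But it tends to zero. Hence $p_J\le C\bar n_J^{3/2}$.

Thus at large indices with $n_j\ge\bar n_j/2$ we have $x_j/|y_j|=1+o(1)$, and so $n_{j+1}=n_j-(\frac12+o(1))n_j^2$. In particular the sequence cannot climb to a later maximum, so $n_j=\bar n_j$ for all large $j$. Therefore $x_j\sim|y_j|\sim1/j$.

Now $x^2-y^2$ has increments $O(j^{-4})$ and limit $0$, which gives $|y_j|-x_j=O(j^{-2})$. Finally $1/x_{j+1}-1/x_j=1+O(1/j)$, and summation gives the first claim. ∎

We choose the sign of $y$ so that $y_j^c>0$ for large $j$. Put $\delta=T-T_r$. The linear response and the rescaling in the next proof follow the method used in [12] for the massive side of the XY model.

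**Lemma 5.** *There is $\gamma>0$ with the following property. Put $\nu=\sqrt{2\gamma|\delta|}$ and*
$$\varphi(t)=\frac{1-e^{-2\nu t}}{2\nu}\ \ (\delta>0),\qquad \varphi(t)=t\ \ (\delta=0),\qquad \varphi(t)=\frac{\sin\nu t}\nu\ \ (\delta<0).$$
*For small $\delta>0$, $x_j$ converges to $x_\infty=\nu(1+o(1))$. For $\delta\le0$ set $x_\infty=0$, and keep $\nu N$ below a fixed number smaller than $\pi$. Then for $1\le j\le N$*
$$|x_j-x_\infty|+|y_j|\le Cj^{-1}e^{-c\nu j},\qquad\|V_j\|\le Cj^{-2},\tag{17}$$
*and, as $\delta\to0$ and $N\to\infty$,*
$$\sum_{j=1}^N(x_j-x_\infty)=\ln\varphi(N)+\text{const}+o(1).\tag{18}$$

*Proof. Step 1: departure from the critical trajectory.* Let $\mathsf P_j$ and $\mathsf Q_j$ be the deviations of $y-x$ and $y+x$ from their values at $T_r$. Put
$$\Delta_j=\max\big(|\mathsf P_j|,\ |\mathsf Q_j|,\ \sqrt j\,\|V_j-V_j^c\|\big).$$
The leading terms of (16) multiply $y\mp x$ by $1\pm y$. As long as $\Delta_j\le1/j$, Lemma 4 and the derivative bounds after (16) give
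$$\begin{aligned}\mathsf P_{j+1}&=(1+1/j)\,\mathsf P_j+O(j^{-3/2}\Delta_j+\Delta_j^2),\\ \mathsf Q_{j+1}&=(1-2/j)\,\mathsf Q_j-\mathsf P_j/j+O(j^{-3/2}\Delta_j+\Delta_j^2),\\ \|V_{j+1}-V^c_{j+1}\|&\le\theta\|V_j-V_j^c\|+C\Delta_j/j .\end{aligned}\tag{19}$$
Hence $\Delta_{j+1}\le(1+j^{-1}+Cj^{-3/2}+C\Delta_j)\Delta_j$. By (I1), $\Delta_{j_0}=O(\delta)$. Induction gives $\Delta_j\le C|\delta|j$ for $j\le c|\delta|^{-1/2}$. In this range
$$\frac{\mathsf P_{j+1}}{j+1}-\frac{\mathsf P_j}j=O\big(|\delta|j^{-3/2}+\delta^2j\big).$$

Let a dot denote $\partial_T$ at $T_r$. Dividing by $\delta$ and letting $\delta\to0$ shows that $\dot{\mathsf P}_j/j$ has a limit, which we call $-\gamma$. Summing the last display from a large fixed index then gives, as $\delta\to0$ and $j\to\infty$,
$$\mathsf P_j=-\delta j\,\big(\gamma+o(1)+O(|\delta|j^2)\big).\tag{20}$$

*Step 2: $\gamma>0$.* Take $k=(2\pi/L,0)$. By (7), every term of (12) increases with $T$. Keeping only $k'=k$, and using $\tau(k)\to T_*$, we find
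$$\liminf_{N\to\infty}\partial_T\Omega(K_N)\big|_{T_r}\ge T_*/T_r^2>0 .$$

The derivatives obey (19) without the terms $\Delta_j^2$. Write $\dot\Delta_j$ for the corresponding norm.

If $\gamma\ne0$, then $\dot{\mathsf Q}_j/j\to\gamma/3$, so $\dot x_j/j\to2\gamma/3$. By (11) and (15), $\partial_T\Omega(K_N)=\dot x_N/b+O(1)$. This excludes $\gamma<0$.

Suppose $\gamma=0$ and $\dot\Delta_j=O(j^a)$ with $0\le a\le1$. Summing the recursion for $\dot{\mathsf P}_j/j$ from infinity gives $\dot{\mathsf P}_j=O(j^{a-1/2})$. The other two lines of (19) then give $\dot\Delta_j=O(j^{a-1/2})$. Starting from $a=1$, three rounds yield $\dot\Delta_j\to0$. By (11) and (15), $\partial_T\Omega(K_N)\to0$, a contradiction.

*Step 3: the scaling limit.* At $j=\lfloor\omega_0/\nu\rfloor$, with $\omega_0$ small and fixed, Step 1 gives
$$x_j/\nu=1/\omega_0+O(\omega_0)+o(1),\qquad (x_j^2-y_j^2)/\nu^2=\operatorname{sgn}\delta+O(\omega_0^2)+o(1).$$
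While $(x,y)/\nu$ stays bounded, $V=O(\nu^2)$. So (16) is an Euler scheme for the KT equations in the variables $(x,y)/\nu$, with step $\nu$ and local error $O(\nu^2)$. Let $\delta\to0$ and then $\omega_0\to0$. With $\omega=\nu j$ we obtain
$$\frac{(x_j,y_j)}\nu\to\Big(\coth\omega,\frac1{\sinh\omega}\Big)\quad(\delta>0),\qquad \frac{(x_j,y_j)}\nu\to\Big(\cot\omega,\frac1{\sin\omega}\Big)\quad(\delta<0),\tag{21}$$
uniformly on compact subsets of $(0,\infty)$ and $(0,\pi)$ respectively.

For $\delta>0$, Lemma 3 applies at $\omega=1$ and gives $x_\infty=\nu(1+o(1))$. The bounds (17) follow from Step 1, (21), Lemma 3 and the third line of (16).

*Step 4: the sum.* By Lemma 4, $\sum_{j\le N}x_j^c=\ln N+\text{const}+o(1)$. It remains to compare
$$\sum_{j\le N}(x_j-x_\infty-x_j^c)\qquad\text{with}\qquad\int_0^N\Big(\frac{\varphi'}{\varphi}-\frac1t\Big)dt=\ln\frac{\varphi(N)}N .$$
The range $\nu j\le\omega_0$ contributes $O(\omega_0)$ to each, by Step 1. On $\omega_0\le\nu j\le\omega_1$ they differ by $o(1)$, by (21).

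For $\delta>0$ there may also be a range $\nu j\ge\omega_1$. There $\sum|x_j-x_\infty|$ and $\int\varphi'/\varphi$ are $O(e^{-c\omega_1})$, while $\sum x_j^c-\int dt/t=o(1)$. Letting $\omega_0\to0$ and $\omega_1\to\infty$ proves (18). ∎

## 3 Finite $L$ formula for the surface width

### 3.1 The running temperature

Equation (15) controls only wavelengths comparable to $L$. For the width we need all shorter wavelengths on the same torus.

Fix a smooth radial function $w$, supported in a disc of diameter $1$, with $\int|\nabla w|^2=1$. Put $w_r(q)=w(q/r)$, so that $(w_r,Aw_r)=1+O(1/r)$. For a free field, $\langle(h,Aw_r)^2\rangle=T(w_r,Aw_r)$. This variance therefore defines a temperature at scale $r$. Set
$$d=\frac{x_\infty}b,\qquad T^\circ=\frac{T_*}{1-d},\qquad Y(r)=\langle(h,Aw_r)^2\rangle-T^\circ(w_r,Aw_r).\tag{22}$$

**Proposition 6.** *In the setting of Lemma 5, for $1\le j\le N$ and $L_{j-1}\le r\le L_j$,*
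$$Y(r)=\frac{x_j-x_\infty}{\pi\ln\ell}+O(j^{-2}).\tag{23}$$

*Proof.* For $j<j_0$ this follows from (7). For $j\ge j_0$ we compare $K_j$ with the Gaussian trajectory $K_j^d$, whose coordinates are $(x_\infty,0,0)$. Note that $(j^{-1}+\nu)j^{-1}e^{-c\nu j}\le Cj^{-2}$. Thus (17), (I3) and (11) give, on the torus,
$$\begin{gathered}\|K_j\|_*+\|K_j^d\|_*\le C(j^{-1}+\nu),\qquad \|K_j-K_j^d\|_*\le C(j^{-1}e^{-c\nu j}+j^{-2}),\\ g_j-g_j^d=(x_j-x_\infty)/b+O(j^{-2}),\qquad\|R_j-R_j^d\|_*\le Cj^{-2}.\end{gathered}\tag{24}$$

Average $\Pi$ over all translates $w_{r,q}$ of $w_r$:
$$\Theta=\frac1{L^2}\sum_q\Pi(w_{r,q})=\frac1{L^2}\sum_k|\hat w_r(k)|^2\sigma(k).$$
Define $\Theta^d$ likewise for the Gaussian trajectory. Since $\|Aw_r\|_2^2=O(r^{-2})$, equations (13) and (14) give
$$Y(r)=T_*(\Theta-\Theta^d)+O(r^{-2}).$$

The key observation is that $\Theta$ is a derivative of the free energy *within* the space of translation invariant states. Put $\mathcal D=L_j^{-2}\sum_q\partial^2_{w_{r,q}}$. Because $r\le L_j$, no translate of $w_r$ meets the regions on which two compatible polymers depend. So the Leibniz rule produces no cross terms, and
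$$\mathcal D\mathcal Z_j(K)=\frac{\partial}{\partial\epsilon}\,\mathcal Z_j(K+\epsilon\,\mathcal DK)\Big|_{\epsilon=0}.$$
Here $\mathcal DK$ is the state with $g=z=0$ and remainder $X\mapsto\mathcal D(K(X))$.

This state has all the required symmetries. At most $C|X|L_j^2$ translates act on $K(X)$, and each has bounded norm as a direction. The reserve in $\mathfrak A$ absorbs the factor $|X|$, and the reserve in $\mathfrak h$ absorbs the two derivatives. Hence $\|\mathcal DK\|\le C\|K\|_*$.

Now iterate (8) and differentiate in $\epsilon$. With $I_j=\mathcal DK_j$ and $I_{l+1}=\Phi_l'(K_l)I_l$, we get
$$\Theta=\sum_{l=j}^{N-1}\ell^{-2(l+1-j)}\,\mathcal E_l'(K_l)I_l+D^{-2}\ell^{-2(N-j)}\,\mathcal E_N'(K_N)I_N.\tag{25}$$

Regard the right side as a function of independent variables $\mathbf K=(K_j,\dots,K_N)$, normed by $\sup_l\|K_l\|_*$. By (9), all products of consecutive $\Phi_l'(0)$ are uniformly bounded. On a small fixed ball we therefore have $\|I_l\|\le C2^{l-j}\|K_j\|_*$. Since $\ell^2\ge4$, the function $\Theta(\mathbf K)$ is analytic and bounded there, uniformly in $j$, $r$ and $N$.

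Its linear part is the same derivative of the free energy, taken at zero background:
$$\Theta'(0)\mathbf K=\frac{L_j^2}{L^2}\sum_X\mathbb E_j\,\mathcal DK_j(X)=g_j\,(w_r,Aw_r)+O(\|R_j\|_*).$$
The cosine again averages to zero. By Cauchy's estimate, the nonlinear parts of $\Theta$ and $\Theta^d$ differ by at most
$$C\big(\|\mathbf K\|+\|\mathbf K^d\|\big)\,\|\mathbf K-\mathbf K^d\|,$$
which is $O(j^{-2})$ by (24). Thus $\Theta-\Theta^d=(x_j-x_\infty)/b+O(j^{-2})$. Since $T_*/b=1/(\pi\ln\ell)$, this is (23). ∎

### 3.2 The cusp

Equations (13)–(15) and (24) give, for each fixed $n\ne0$,
$$\tau(2\pi n/L)=T^\circ+O(1/N).\tag{26}$$
For fixed small $\delta>0$ we may let $N\to\infty$, and we conclude that $T^\circ=T_{\rm eff}$. Therefore
$$\pi T_{\rm eff}-2=\frac{2d}{1-d}=\frac{\nu}{\ln\ell}\,(1+o(1)).$$
This proves part (a) of the theorem, with $\kappa=2\gamma/\ln^2\ell$. With this $\kappa$, the condition in part (b) implies the restriction on $\nu N$ in Lemma 5.

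### 3.3 Summation over scales

Let $T\to T_r$ and $L\to\infty$ as in part (b).

We first show that local observables converge. By the exponential bound of Sect. 2.1, the gradient fields are tight and their squares are uniformly integrable. Every limit is a translation invariant gradient Gibbs measure at $T_r$ with finite energy. The same bound shows that spatial averages of the gradient tend to zero, so the ergodic components have zero slope. By Sheffield's theorem for two-dimensional integer heights with convex nearest-neighbour interaction, there is only one such measure [14, Chs. 6 and 9].

Consequently $Y(r)$ converges for every fixed $r$. The measures $L^{-2}\sum_k\tau(k)\delta_k$ also converge weakly, since their Fourier coefficients are gradient correlations.

Next we decompose the constant $1$ into scales. For $k\in[-\pi,\pi]^2\setminus\{0\}$ and $r_0\ge1$ put
$$\Psi_{r_0}(k)=\frac1{2\pi}\int_{r_0}^\infty\lambda(k)^2\,|\hat w_r(k)|^2\,\frac{dr}r ,$$
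where $\hat w_r$ is the Fourier transform on $\mathbb Z^2$. Poisson summation gives $\hat w_r(k)=r^2\hat w(rk)+O(r^{-10})$, and the normalization of $w$ means $\int_0^\infty p^3|\hat w(p)|^2dp=2\pi$. Hence
$$\Psi_1(k)=1+O(|k|^2),\qquad 0\le\Psi_{r_0}(k)\le C(1+r_0|k|)^{-4}.$$

Insert $1=(1-\Psi_1)+(\Psi_1-\Psi_{L_N})+\Psi_{L_N}$ into (6). This gives the exact identity
$$\begin{aligned}W^2={}&\frac{2T^\circ}{L^2}\sum_{k\ne0}\frac1\lambda+\frac2{L^2}\sum_{k\ne0}(\tau-T^\circ)\frac{1-\Psi_1}\lambda\\&+\frac1\pi\int_1^{L_N}Y(r)\,\frac{dr}r+\frac2{L^2}\sum_{k\ne0}(\tau-T^\circ)\frac{\Psi_{L_N}}\lambda .\end{aligned}\tag{27}$$
It replaces the relation between $dW^2/d\ln L$ and the running temperature that was postulated in [2].

The first term is the free-field width, $(T^\circ/\pi)\ln L+\text{const}+o(1)$.

In the second term, $(1-\Psi_1)/\lambda$ is bounded, and continuous away from $0$. By weak convergence and (7), this term has a limit.

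The fourth term is at most $C\sum_{n\ne0}|n|^{-6}|\tau(2\pi n/L)-T^\circ|$ in absolute value. It tends to zero by (26) and dominated convergence.

In the third term, Proposition 6 shows that the interval $[L_{j-1},L_j]$ contributes $(x_j-x_\infty)/\pi^2+O(j^{-2})$. For each fixed $j$ the error has a limit, because $Y(r)$, $x_j$ and $x_\infty$ do. By dominated convergence the sum of the errors has a limit too. So does the integral over $[1,L_0]$.

None of these limits depends on how $(T,L)$ approaches $(T_r,\infty)$. With (18) we obtain
$$W^2=\frac{T^\circ}\pi\ln L+\frac1{\pi^2}\ln\varphi(N)+\text{const}+o(1).\tag{28}$$

In the allowed range, $\ln\varphi(N)$ has bounded derivatives with respect to $\ln\nu$ and $\ln N$. At a cost $o(1)$ we may therefore replace $\nu$ by $\sqrt{|E|}\ln\ell$, and $N$ by $\ln L/\ln\ell$.

For $T\le T_r$ we have $T^\circ=2/\pi$, and (28) becomes (4). For $T>T_r$ we have $T^\circ=(2+\varepsilon)/\pi$ with $\varepsilon=\sqrt{-E}$, and
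$$\varepsilon\ln L+\ln\frac{1-L^{-2\varepsilon}}{2\varepsilon}=\ln\frac{\sinh(\varepsilon\ln L)}\varepsilon .$$
This gives (4) with the same constant, and completes the proof of the theorem. ∎

## 4 Consequences for the determination of $T_r$

The formula of [2] is (4) with three changes: $\ln L$ is shifted by a fitted amount, and $E$ and $C_W$ are fitted separately at each temperature. The theorem shows that asymptotically the shift can be dropped, $C_W$ is a single number, and $E$ is linear in $T$ with the same slope on both sides of $T_r$. The exponent $0.60(4)$ found in [2] must therefore be an effective one.

It was also observed in [2] that matching the slope of $W^2$ to $2/\pi^2$ underestimates $T_r$. We can quantify this. Take two sizes $L<L'$ from our sequence, with $\ln L'/\ln L\to a>1$, and let $(T,L')$ be in the range of the theorem. By (4),
$$\pi^2\big[W^2(L')-W^2(L)\big]-2\ln\frac{L'}L=\ln\frac{\sin(\sqrt E\ln L')}{\sin(\sqrt E\ln L)}+o(1).\tag{29}$$
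By the product formula for the sine, the main term on the right is strictly decreasing in $E$. It vanishes at $\sqrt E\,\ln(LL')=\pi$. The naive estimate $\hat T$, defined by setting the left side to zero, therefore satisfies
$$T_r-\hat T=\frac{\pi^2}{\kappa\,\ln^2(LL')}\,(1+o(1)).\tag{30}$$
If the left side of (29) is set equal to $\ln(\ln L'/\ln L)$ instead, the resulting estimate has error $o(1/\ln^2L)$. This correction needs no fit parameter.

## 5 Conclusions

Starting from properties (I1)–(I4) of the exact renormalization group for the DGSOS model, we have:

- identified the running temperature with a variance in the original model, with a summable error at every scale;
- proved the crossover formula (4), including the term $\pi^{-2}\ln\ln L$ at $T_r$;
- sharpened the infinite slope of $T_{\rm eff}$ to the square-root law (3), whose amplitude also governs the smooth side;
- computed the leading bias of the slope criterion for $T_r$.

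The proof covers a geometric sequence of lattice sizes. It gives no rate for the $o(1)$ term and no numerical values for $\kappa$ or $C_W$. On the smooth side it stops before $\sqrt E\ln L$ reaches $\pi$, so the infinite-volume law $W^2\propto(T_r-T)^{-1/2}$ is not proved here.
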